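\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\SS{\mathbf{S}}
\def\Z{\mathbb{Z}}

\title{A short proof that strongly-cyclic branched coverings of $(1,1)$-knots are Dunwoody manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cattabriga and Mulazzani proved that the strongly-cyclic branched coverings of $(1,1)$-knots are Dunwoody manifolds. We give a short, self-contained proof which needs no classification of genus one diagrams. Apart from a degenerate case, the two points where the knot meets the Heegaard torus can be joined to opposite sides of one curve of the diagram without crossing the other. Cutting along the first curve and along these two arcs leaves an annulus, and the Dunwoody diagram of an $n$-fold covering is this annulus unrolled $n$ times.\\
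\\
{\it Mathematics Subject Classification 2020:} Primary 57M12; Secondary 57K10, 57K30.\\
{\it Keywords:} $(1,1)$-knots, cyclic branched coverings, Heegaard diagrams, Dunwoody manifolds.
\end{abstract}

\section{Introduction}

Looking for 3-manifolds with cyclically presented fundamental groups, M.~J.~Dunwoody defined in \cite{D} a six-parameter family of Heegaard diagrams with cyclic symmetry. Grasselli and Mulazzani \cite{GM} showed that the resulting manifolds are strongly-cyclic branched coverings of $(1,1)$-knots. Mulazzani \cite{Mul} then found a symmetric Heegaard diagram for every such covering, and raised the problem of finding one which is not a Dunwoody manifold. Cattabriga and Mulazzani \cite{CM2} proved that there is none.

Their proof goes through a classification of genus one diagrams with two marked points. The diagram is reduced by Singer moves, its arcs are sorted into isotopy classes, and these are brought into standard position in the plane. Three models result: two are treated with the homological results of \cite{CM1}, and the third is lifted by means of \cite{Mul}. The same classification, drawn on an annulus, has since become the standard form of $(1,1)$-diagrams in knot Floer homology (see \cite{Ra,GLV}, and \cite{LN} for knots in $\SS^2\times\SS^1$). The proof can be shortened by quoting this form, but its main step then lies in the quotation.

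In this paper we prove the theorem without first classifying the diagrams. We only join the two marked points to opposite sides of one curve, by arcs missing the other. Cutting along these arcs turns the branched covering of the Heegaard surface into an ordinary covering of an annulus, on which Dunwoody's diagram can be read directly. No arcs have to be sorted into isotopy classes or moved into standard position, and no homology group has to be computed. None of the results above is used, and the standard form comes out as the case of degree one.

Some ingredients are not new. The idea of lifting the genus one splitting is from \cite{Mul}. Removing empty bigons, and observing that equally many arcs return to the two sides of a curve, are steps of \cite{CM2}; these are the ``rainbow arcs'' of \cite{GLV,LN}. Our contribution is to replace the rest of the argument by cutting and unrolling.

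We work in the PL category, and refer to \cite{Ro} for the basic facts on Heegaard diagrams and branched coverings.

\section{Strongly-cyclic coverings and Dunwoody diagrams}

A knot $K$ in a closed orientable 3-manifold $L$ is a {\it $(1,1)$-knot\/} if
$$(L,K)=(H,A)\cup(H',A'),$$
where $H,H'$ are solid tori meeting in their common boundary $T$, and $A,A'$ are properly embedded trivial (that is, boundary-parallel) arcs. So $L$ is a lens space, possibly $\SS^3$ or $\SS^2\times\SS^1$. We write $K\cap T=\{N,S\}$. An $n$-fold cyclic covering $f:M\to L$ branched over $K$ is {\it strongly-cyclic\/} if its monodromy $H_1(L-K)\to\Z_n$ takes a meridian of $K$ to a generator.

Call a meridian disk $D$ of $H$ {\it good\/} if it misses $A$, and $A$ is trivial in the ball obtained by cutting $H$ along $D$. Good disks exist: take a meridian disk missing a disk of parallelism for $A$. An isotopy of $\partial D$ in $T-\{N,S\}$ extends to an isotopy of $H$ fixing $A$, and so carries $D$ to another good disk. The same terminology applies to $(H',A')$. The following fact is essentially in \cite{Mul}.

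\begin{proposition}\label{lift}
Let $f:M\to L$ be an $n$-fold strongly-cyclic covering branched over $K$, let $D\subset H$ and $D'\subset H'$ be good disks, and let $B$ be $H$ cut along $D$. Then $f^{-1}(H)$ cut along $f^{-1}(D)$ is a ball $\widetilde B$, and $\partial\widetilde B\to\partial B$ is equivalent to the map $z\mapsto z^n$ of the sphere, branched over $N$ and $S$. Moreover, $f^{-1}(\partial D)$ and $f^{-1}(\partial D')$ form a genus $n$ Heegaard diagram of $M$.
\end{proposition}

\begin{proof}
The group $\pi_1(B-A)\cong\Z$ is generated by a meridian of $K$, so $f$ induces the connected $n$-fold covering of $B-A$. Hence $\widetilde B\to B$ is the standard cyclic covering of a ball by a ball, branched over a diameter. Since $D$ misses $K$, it lifts to $n$ disks. They cut $f^{-1}(H)$ into one ball, so they are a complete system of meridian disks of a genus $n$ handlebody. The same holds for $D'$ and $f^{-1}(H')$.
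\end{proof}

We now recall the {\it Dunwoody diagram\/} $D(a,b,c,n,r,s)$, where $n>0$, $a,b,c\ge0$, and for the moment $d=2a+b+c>0$. It is drawn on a sphere with poles $N,S$ and $2n$ holes. The holes are bounded by a ring of circles $C'_i$ around $N$ and a ring of circles $C''_i$ around $S$, with $i\in\Z_n$. Consecutive circles of each ring are joined by $a$ parallel arcs. Between the rings runs a zigzag, which joins $C'_i$ to $C''_{i-1}$ by $b$ parallel arcs and to $C''_i$ by $c$ parallel arcs (Figure~\ref{fig}, left).

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.88,every node/.style={font=\footnotesize}]
\foreach \i/\x in {0/0,1/2,2/4}
  \node[circle,draw,very thick,inner sep=1pt] (u\i) at (\x,1) {$C'_{\i}$};
\foreach \i/\x in {0/1,1/3}
  \node[circle,draw,very thick,inner sep=1pt] (v\i) at (\x,-1) {$C''_{\i}$};
\draw (-.9,1)--(u0);
\draw (u0)--node[above]{$a$}(u1);
\draw (u1)--node[above]{$a$}(u2);
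\draw (u2)--(4.9,1);
\draw (-.3,-1)--(v0);
\draw (v0)--node[below]{$a$}(v1);
\draw (v1)--(4.3,-1);
\draw (u0)--(-.5,0);
\draw (u0)--node[left]{$c$}(v0);
\draw (v0)--node[left]{$b$}(u1);
\draw (u1)--node[left]{$c$}(v1);
\draw (v1)--node[left]{$b$}(u2);
\draw (u2)--(4.5,0);
\foreach \i in {0,1,2} \draw[dashed] (2,2.3)--(u\i);
\foreach \i in {0,1} \draw[dashed] (2,-2.3)--(v\i);
\node[above] at (2,2.3) {$N$};
\node[below] at (2,-2.3) {$S$};
\begin{scope}[xshift=6.8cm]
\foreach \x in {0,2.4,4.8}{
  \draw[dashed] (\x-.2,1)--(\x,1.7)--(\x+.2,1);
  \node[above] at (\x,1.7) {$N$};
  \draw (\x-.4,1) arc (180:360:.4);
  \node at (\x,.38) {$a$};}
\foreach \x in {1.2,3.6,6}{
  \draw[dashed] (\x-.2,-1)--(\x,-1.7)--(\x+.2,-1);
  \node[below] at (\x,-1.7) {$S$};
  \draw (\x-.4,-1) arc (180:0:.4);
  \node at (\x,-.38) {$a$};}
\draw[very thick] (-.6,1)--(-.2,1) (.2,1)--(2.2,1) (2.6,1)--(4.6,1) (5,1)--(6.6,1);
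\draw[very thick] (-.6,-1)--(1,-1) (1.4,-1)--(3.4,-1) (3.8,-1)--(5.8,-1) (6.2,-1)--(6.6,-1);
\foreach \x/\lab in {.6/b,1.8/c,3/b,4.2/c,5.4/b}{
  \draw (\x,1)--(\x,-1);
  \node at (\x+.18,0) {$\lab$};}
\node at (1.2,1.35) {$C'_0$};
\node at (3.6,1.35) {$C'_1$};
\node at (2.4,-1.35) {$C''_0$};
\node at (4.8,-1.35) {$C''_1$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Part of a Dunwoody diagram, with dashed spokes, and of its band. An arc labelled $k$ stands for $k$ parallel arcs.}
\label{fig}
\end{figure}

Join $N$ to each $C'_i$ and $S$ to each $C''_i$ by a {\it spoke\/} missing the arcs. Cutting along the spokes gives an annulus, the {\it band\/} (Figure~\ref{fig}, right). Each edge of the band consists of $n$ opened circles alternating with $n$ {\it notches}, a notch being formed by two sides of spokes meeting at a pole. All numberings will follow one fixed direction around the band. An arc {\it surrounds\/} a notch if it cuts off a disk containing that notch and no other. With $m=b+c$, the description of the arcs reads as follows.
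\begin{itemize}
\item[(D1)] Each notch is surrounded by $a$ arcs.
\item[(D2)] The remaining arcs cross the band. They can be numbered $e_k$, $k\in\Z_{nm}$, in cyclic order, so that $C'_i$ meets $e_{im+1},\dots,e_{im+m}$ and $C''_i$ meets $e_{im+b+1},\dots,e_{im+b+m}$, in this order. (If $m=0$ there are no such arcs.)
\end{itemize}
These conditions determine the planar diagram up to homeomorphism. Indeed, they prescribe the boundaries of the pieces into which the arcs cut the band; the pieces are disks, together with one annulus if $m=0$; and the holed sphere is recovered by sewing up the spokes.

Each opened circle carries $d$ endpoints of arcs. Label them, mod $d$, by $1,\dots,d$ on $C'_i$ and by $1-r,\dots,d-r$ on $C''_i$. Glue $C'_i$ to $C''_{i+s}$, respecting directions and labels. If the circles and the arcs become the two systems of curves of a genus $n$ Heegaard diagram, the parameters are {\it admissible}, and the manifold represented is the {\it Dunwoody manifold\/} $M(a,b,c,n,r,s)$. Other conventions for the numberings only rename the parameters. As in \cite{CM2}, the family also includes the {\it trivial\/} case $M(0,0,0,n,0,s)$, in which the two systems of curves are parallel and the manifold is the connected sum of $n$ copies of $\SS^2\times\SS^1$.

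The next result is needed only for Corollary~\ref{cor}.

\begin{proposition}[\cite{GM}; see \cite{CM2} for the trivial case]\label{converse}
Each Dunwoody manifold $M(a,b,c,n,r,s)$ is an $n$-fold strongly-cyclic branched covering of some $(1,1)$-knot.
\end{proposition}

\section{Main result}

\begin{theorem}[Cattabriga and Mulazzani \cite{CM2}]\label{main}
If $M$ is an $n$-fold strongly-cyclic branched covering of a $(1,1)$-knot, then $M$ is a Dunwoody manifold $M(a,b,c,n,r,s)$.
\end{theorem}

\begin{proof}
Choose good disks $D,D'$ whose boundaries $\beta,\beta'$ are transverse and meet in the least possible number $d$ of points. We show that the Heegaard diagram of Proposition~\ref{lift} is a Dunwoody diagram. Let $X\subset\partial B$ be the annulus obtained by cutting $T$ along $\beta$, with boundary circles $C'$ and $C''$. Suppose first that $d>0$.

\medskip
\noindent{\it The spokes.}
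The curve $\beta'$ is cut into $d$ arcs, of which $m$, say, cross $X$. Each of the others has both ends on one circle and cuts off a disk from $X$, which we call a {\it cap\/} on that circle. Counting endpoints, we find $a=(d-m)/2$ caps on each circle. Every cap contains $N$ or $S$, since otherwise pushing $\beta$ across it would lower $d$.

Join $N$ and $S$ to $\partial X$ by disjoint arcs $\nu$ and $\sigma$ missing $\beta'$. A cap containing $N$ contains all of $\nu$, which therefore ends on the circle of that cap; likewise for $S$ and $\sigma$. So, if $a>0$, the two arcs end on different circles. If $a=0$ we can choose them to do so, because $\beta'$ then cuts $X$ into rectangles reaching both circles. Say that $\nu$ ends on $C'$ and $\sigma$ on $C''$. Then every cap on $C'$ contains $\nu$, and every cap on $C''$ contains $\sigma$. Cutting $X$ along $\nu$ and $\sigma$ gives an annulus $Y$ with one notch on each edge, each surrounded by $a$ arcs.

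\medskip
\noindent{\it Unrolling.}
By Proposition~\ref{lift}, the open diagram of $M$ lies on the sphere $\partial\widetilde B$, which covers $\partial B$ by $z\mapsto z^n$. The lifts of $\nu$ and $\sigma$ are spokes from the two poles to the lifts of $C'$ and $C''$. The band obtained by cutting along them is the connected $n$-fold covering of the annulus $Y$. Each cap lifts to $n$ disks containing one notch each, so (D1) holds.

The other arcs lift to $nm$ arcs crossing the band, and each opened circle meets $m$ consecutive ones. Number these arcs and the lifts of $C'$ so that $C'_i$ meets $e_{im+1},\dots,e_{im+m}$. If $m>0$, the first crossing arcs on the lifts of $C''$ are also spaced $m$ apart, so one of them is $e_{b+1}$ with $0\le b<m$. Call its circle $C''_0$. Then (D2) holds with $c=m-b$. If $m=0$, put $b=c=0$ and let $C''_0$ be any lift of $C''$.

\medskip
\noindent{\it The gluing.}
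The circle $C'_0$ is glued to some $C''_s$. A generator of the group of covering transformations shifts both edges of the band by one circle and respects the gluing, so $C'_i$ is glued to $C''_{i+s}$ for all $i$. All these gluings cover the one of $C'$ to $C''$ that restores $T$. Since $T$ is orientable, that gluing preserves the direction, and hence takes the $k$-th endpoint to the $(k+r)$-th (mod $d$), for a fixed $r$. The diagram is therefore $D(a,b,c,n,r,s)$, and the parameters are admissible because it is a Heegaard diagram of $M$.

\medskip
Finally, suppose that $d=0$. Being essential in $T$, the curve $\beta'$ divides $X$ into two annuli. If $n>1$, it cannot separate $N$ from $S$ in $\partial B$, for its preimage under $z\mapsto z^n$ would be connected, whereas it consists of $n$ curves. So one of the two annuli contains neither point, and lifts to $n$ annuli between the two systems of curves. Thus the two systems are parallel, as they obviously are if $n=1$, and $M=M(0,0,0,n,0,0)$.
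\end{proof}

Together with Proposition~\ref{converse}, this gives the characterization obtained in \cite{CM2}.

\begin{corollary}\label{cor}
A 3-manifold is a Dunwoody manifold if and only if it is a strongly-cyclic branched covering of a $(1,1)$-knot.
\end{corollary}

\section{Parametrization of $\mathbf{(1,1)}$-knots}

When $d>0$, four of the parameters can be read on $Y$. The integer $a$ is the number of caps on each circle, and $r$ is the shift in the gluing of $C'$ to $C''$. If $m>0$ and the crossing arcs of $Y$ are numbered from the notch at $N$, then the first one after the notch at $S$ has number $b+1$, and $c=m-b$. So a single 4-tuple $(a,b,c,r)$ serves for all strongly-cyclic branched coverings of $K$, of every degree.

In particular, for $n=1$ the proof identifies $(T,\beta,\beta',N,S)$ with $D(a,b,c,1,r,0)$, marked at its poles. This recovers the four-parameter form of $(1,1)$-diagrams of \cite{CM2,Ra}.

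\end{document}
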